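\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bPhi}{\bar{\Phi}}

\begin{document}

\begin{center}
\Large
{\bf The Voronoi Means Conjecture for $k$-means clustering of symmetric Gaussian mixtures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, we settle the Voronoi Means Conjecture of Mixon, Villar and Ward.
It asserts that, for a Gaussian mixture whose $k$ means form a stable isogon, globally optimal $k$-means clustering converges to the Bayes partition.
First, we disprove it for every stable isogon other than a regular simplex: one additional noise coordinate and a large noise level suffice.
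Next, we prove it for all stable isogons whose separation is at least $C\sqrt{\log k}$ times the noise level, and we show that this order cannot be lowered.
Finally, we prove it for the regular simplex at every noise level and in every dimension, provided that $k$ exceeds an absolute constant.
Thus, for large $k$, the conjecture holds unconditionally if and only if the means are equidistant.
\end{abstract}

\section{Introduction}
The $k$-means method is routinely applied to mixture data, although it does not maximize a mixture likelihood.
\citet{Pollard:1981,Pollard:1982} showed that the optimal sample centers converge to the minimizer of a population criterion when that minimizer is unique.
The minimizers, called principal points by \citet{Flury:1990}, are rarely known explicitly.
See \citet{Graf:2000} for the general theory.
For mixtures, \citet{Qian:2022} described the local minimizers under a separation condition, and \citet{Serov:2026} studied the bias of hard assignment at a low signal-to-noise ratio.

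Global optimality is delicate even for a single Gaussian distribution.
\citet{Gou:2026} recently determined the optimal three centers, by a bound in which each center contributes a term depending on its norm.
\citet{Mulgund:2026} proved the simplex mean width conjecture.
As observed in arXiv:2612.26563, this determines the optimal centers of equal norm for a standard Gaussian distribution of dimension at least $k-1$.
For mixtures, \citet{Mixon:2017} proposed an explicit global minimizer under a symmetry assumption.
To our knowledge, their conjecture has remained open.
The main contribution of this paper is to disprove it and to describe when its conclusion is nevertheless true.

Let $\Gamma=\{\gamma_1,...,\gamma_k\}\subset\R^d$ with $k\ge 2$.
We consider the mixture model
\begin{equation}
X=\gamma_J+\sigma Z,
\label{model}
\end{equation}
where $J$ is uniform on $\{1,...,k\}$, $Z\sim N_d(0,I_d)$ is independent of $J$, and $\sigma>0$.
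Let $\Delta=\min_{i\ne j}\|\gamma_i-\gamma_j\|$.
Let $\mathcal G$ be the group of orthogonal maps of $\R^d$ which preserve $\Gamma$.
The set $\Gamma$ is called a \emph{stable isogon} when the following two conditions hold.
\begin{condition}
$\mathcal G$ acts transitively on $\Gamma$.
\end{condition}
\begin{condition}
For each $\gamma\in\Gamma$, the vectors fixed by the stabilizer of $\gamma$ in $\mathcal G$ are exactly the multiples of $\gamma$.
\end{condition}
Regular polygons, cubes, cross-polytopes and regular simplices centered at the origin are examples.
A stable isogon has mean zero, and it remains a stable isogon when zero coordinates are appended.

The Voronoi cells of $\Gamma$ form the Bayes partition for (\ref{model}).
Let $\mu_t$ be the conditional mean of $X$ in the cell of $\gamma_t$.
We call $\mu=(\mu_1,...,\mu_k)$ the \emph{Voronoi means}.
\citet[Theorem 5 of the arXiv version]{Mixon:2017} showed that $\mu_t=\alpha\gamma_t$ for a common $\alpha>0$, so that $\mu$ has the same cells as $\Gamma$.
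Their Conjecture 4 is the following statement.

\medskip
\noindent{\bf Voronoi Means Conjecture.}
\emph{Let $\Gamma$ be a stable isogon. As $n\to\infty$, the globally optimal $k$-means centers of $n$ independent observations from (\ref{model}) converge in probability to $\mu$, up to relabeling.}
\medskip

In Section 2, we show that the conjecture fails for all stable isogons except simplices, and we find the order of separation which restores it.
In Section 3, we prove it for large simplices without any separation.
In Section 4, we give counterexamples in which $\Gamma$ spans $\R^d$.
All proofs are in the Appendix.

\section{Voronoi means for general stable isogons}
\subsection{Preliminary}
For centers $\theta=(\theta_1,...,\theta_k)$, let
$$
V(\theta)=E\max_{j}\{\ip{X}{\theta_j}-\|\theta_j\|^2/2\}.
$$
The population $k$-means criterion is $E\|X\|^2-2V(\theta)$.
A maximizer of $V$ exists, and each of its centers is the centroid of its cell \citep[Section 4]{Graf:2000}.

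The sample criterion converges uniformly on compact sets.
Hence, the conjecture fails if $\mu$ does not maximize $V$.
Conversely, it holds, even almost surely, if $\mu$ is the unique maximizer up to relabeling \citep{Pollard:1981,Graf:2000}.

Let $f$ be the density of $X$.
For distinct centers, let $p_j$ be the probability of the $j$th cell, and let $F_{ij}$ be the common face of cells $i$ and $j$.
By \citet[Lemma C]{Pollard:1982}, $V$ is twice differentiable there.
Its second derivative in a direction $\eta=(\eta_1,...,\eta_k)$ is
\begin{equation}
\sum_{i<j}\int_{F_{ij}}\frac{(\ip{x-\theta_i}{\eta_i}-\ip{x-\theta_j}{\eta_j})^2}{\|\theta_i-\theta_j\|}f(x)\,dS-\sum_jp_j\|\eta_j\|^2,
\label{hess}
\end{equation}
where $dS$ is the surface measure.

\subsection{Failure of the conjecture when $\Gamma$ is not a simplex}
The following result shows that even local optimality fails.
\begin{theorem}
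\label{thm1}
Let $\Gamma$ be a stable isogon which is not a regular simplex and does not span $\R^d$.
Then, for all sufficiently large $\sigma$, $\mu$ is not a local maximizer of $V$.
In particular, the Voronoi Means Conjecture is false for $\Gamma$.
\end{theorem}
\begin{remark}
\citet{Mixon:2017} invoked the conjecture for the cross-polytope with $k\le 2d$, in order to bound the bias of $k$-means from below.
Theorem~\ref{thm1} refutes this case whenever $4\le k<2d$.
Their conclusion survives for the worst center.
Indeed, a maximizer satisfies $\sum_jp_j\|\theta_j\|^2=2V(\theta)\ge 2V(\mu)=\alpha^2\|\gamma_1\|^2$.
Hence, some $\theta_j$ is at distance at least $(\alpha-1)\|\gamma_1\|$ from $\Gamma$.
\end{remark}

\subsection{Validity of the conjecture under separation}
We have the following result in every dimension.
\begin{theorem}
\label{thm2}
There is an absolute constant $C_0$ such that, for every stable isogon with $\Delta^2\ge C_0\sigma^2\log k$, $\mu$ is the unique maximizer of $V$ up to relabeling.
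\end{theorem}
Proposition~\ref{pro1} in Section 4 shows that one must have $C_0\ge 2$.

\section{Voronoi means for equidistant mixtures}
\subsection{Optimality among centers of equal norm}
We turn to the case left by Theorem~\ref{thm1}.
The first result extends the simplex mean width theorem from one Gaussian distribution to a mixture.
\begin{theorem}
\label{thm3}
Let $\Gamma$ be a regular simplex centered at the origin.
For all $k\ge2$, $d\ge k-1$ and $\sigma>0$, $\mu$ is the unique maximizer of $V$, up to relabeling, subject to $\|\theta_1\|=\cdots=\|\theta_k\|$.
\end{theorem}

\subsection{Global optimality when $k$ is large}
When $k$ is large, the constraint can be removed uniformly in the noise level.
\begin{theorem}
\label{thm4}
There is an absolute constant $k_0$ with the following property.
Let $\Gamma$ be a regular simplex centered at the origin with $k\ge k_0$.
For all $d\ge k-1$ and $\sigma>0$, $\mu$ is the unique maximizer of $V$ up to relabeling.
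\end{theorem}
Thus the population $k$-means partition is exactly the Bayes partition, even when the Bayes rule is barely better than guessing.
Theorems~\ref{thm1} and \ref{thm4} give the following classification.
\begin{corollary}
Let $\Gamma$ be a stable isogon with $k\ge k_0$.
The conclusion of the Voronoi Means Conjecture holds at every noise level and in every ambient dimension if and only if $\Gamma$ is a regular simplex.
\end{corollary}

\section{Examples without additional coordinates}
Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $\bPhi=1-\Phi$.

\subsection{Regular polygons}
Let $\Gamma$ be a regular $k$-gon in $\R^2$ with $k\ge 9$.
Set $\sigma=1$ and let the radius tend to zero.
The limit of $2V(\mu)$ is at most $(E\|Z\|)^2=\pi/2$.
On the other hand, cut each coordinate at $\pm0.6$ and take the nine centroids.
The limit of $2V$ is then at least $4\phi(0.6)^2/\bPhi(0.6)>1.61>\pi/2$.
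Hence, the conjecture fails in the plane.

\subsection{Products of simplices}
The next example has a separation which grows with $k$.
\begin{proposition}
\label{pro1}
Fix $\epsilon\in(0,2)$.
Let $\Gamma\subset\R^{2(q-1)}$ be the Cartesian product of two copies of a centered regular simplex with $q$ vertices, so that $k=q^2$.
Assume $\Delta^2=(2-\epsilon)\sigma^2\log k$.
Then $\Gamma$ is a stable isogon which spans the space, and $\mu$ does not maximize $V$ when $q$ is sufficiently large.
\end{proposition}

\section{Concluding remarks}
We showed that the symmetry of a stable isogon does not force $k$-means to find the Bayes partition.
A separation of order $\sigma\sqrt{\log k}$ does, and so does equidistance when $k$ is large.

Our positive results leave a gap.
For simplices with $k<k_0$ and separation below the level in Theorem~\ref{thm2}, we have proved optimality only among centers of equal norm.
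We have not computed $k_0$.
We also have not classified the stable isogons for which the conjecture holds when the data are confined to the span of $\Gamma$.

\appendix
\section{Appendix}
Throughout, we scale so that $\sigma=1$.
The letters $c$ and $C$ denote positive constants which may change from line to line, and $g,g_1,g_2,...$ are independent standard normal variables.

\subsection{Lemmas and their proofs}
Let $\mathcal U=\{\theta:\|\theta_t-\gamma_t\|\le\Delta/8\mbox{ for all }t\}$.

\begin{lemma}
\label{lem1}
If $\Delta^2\ge C_0\log k$ with $C_0$ large, every maximizer of $V$ lies in $\mathcal U$ after relabeling.
\end{lemma}
\begin{proof}
Fix $t$ and write $h_j=\theta_j-\gamma_t$.
Let $R_t=E\min_j(\|h_j\|^2-2\ip{Z}{h_j})$.
The $k$-means criterion is $d+k^{-1}\sum_tR_t$.
The choice $\theta=\Gamma$ gives $R_t\le0$ for all $t$, so that a maximizer has $\sum_tR_t\le0$.

Any $k$ standard normal variables $\xi_j$ satisfy $E\max_j\xi_j^2\le Q:=4\log(\sqrt2k)$, by Jensen's inequality for $\exp(\xi^2/4)$.
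We distinguish three cases.

(i) No center is within $\Delta/8$ of $\gamma_t$.
From $r^2-2r\xi\ge r^2/2-2\xi^2$, we have $R_t\ge\Delta^2/128-2Q$.

(ii) Case (i) fails, and the open ball of radius $\Delta/2$ about $\gamma_t$ contains at least two centers.
From $r^2-2r\xi\ge-\xi^2$, we have $R_t\ge-Q$.

(iii) Otherwise, $\|h_i\|\le\Delta/8$ for one $i$, and $\|h_j\|\ge\Delta/2$ for $j\ne i$.
Put $\ell=\|h_j-h_i\|$ and $\omega=(\|h_j\|^2-\|h_i\|^2)/(2\ell)$.
Then $\omega\ge3\|h_j\|/8\ge3\Delta/16$ and $\ell\le10\omega/3$.
Hence, $2\ell E(g-\omega)_+\le7\phi(\omega)/\omega\le e^{-\Delta^2/60}$.
Comparing each center with $\theta_i$ gives $R_t\ge-ke^{-\Delta^2/60}$.

The $k$ balls of radius $\Delta/2$ are disjoint, so that case (ii) occurs at most as often as case (i).
If case (i) occurs, then $\sum_tR_t\ge\Delta^2/128-3Q-k^2e^{-\Delta^2/60}>0$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem2}
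If $\Delta^2\ge C_0\log k$ with $C_0$ large, $V$ is strictly concave on $\mathcal U$.
\end{lemma}
\begin{proof}
Let $\theta\in\mathcal U$ and $i\ne t$.
By the triangle inequality, the half-space $\{\|x-\theta_i\|\le\|x-\theta_t\|\}$ has distance from $\gamma_t$ at least
$$
(\|\theta_i-\gamma_t\|-\|\theta_t-\gamma_t\|)/2\ge3\|\theta_i-\gamma_t\|/7\ge3\Delta/8.
$$
It follows that $p_t\ge1/(2k)$.
It also follows that the distance $\ell$ from $\gamma_t$ to any face $F_{ij}$ is at least $3\Delta/8$ and at least $(3/7)\max(\|\theta_i-\gamma_t\|,\|\theta_j-\gamma_t\|)$.

Let $x_0$ be the point of $F_{ij}$ nearest to $\gamma_t$.
By convexity, $\|x-\gamma_t\|^2\ge\ell^2+\|x-x_0\|^2$ on $F_{ij}$.
Integrating over the whole hyperplane containing $F_{ij}$, we obtain
$$
\int_{F_{ij}}\ip{x-\theta_i}{\eta_i}^2\frac{e^{-\|x-\gamma_t\|^2/2}}{(2\pi)^{d/2}}\,dS
\le C(1+\ell^2)e^{-\ell^2/2}\|\eta_i\|^2\le Ce^{-\Delta^2/20}\|\eta_i\|^2 .
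$$
Thus (\ref{hess}) is at most $\{Cke^{-\Delta^2/20}-1/(2k)\}\sum_j\|\eta_j\|^2$, which is negative for $\eta\ne0$.
\end{proof}

We next introduce a scalar function.
Let $\lambda(s)=\phi(s)/\Phi(s)$ and $H(s)=s+\lambda(s)$.
Then $H'(s)=1-\lambda(s)H(s)=\mathrm{var}(g\,|\,g\le s)$ lies in $(0,1)$ and is strictly increasing \citep{Sampford:1953}.
The map $H$ is a bijection from $\R$ onto $(0,\infty)$.
Define
$$
G(H(s))=-\log\Phi(s)-\lambda(s)^2/2,
$$
and put $G(b)=\infty$ for $b\le0$.
At $b=H(s)$, we have $G'(b)=-\lambda(s)$ and $G''(b)=1/H'(s)-1$.
Hence, $G$ is convex and decreases from $\infty$ to $0$ on $(0,\infty)$, and $G''$ is strictly decreasing.

Let $\chi(b)=-G''(b)/G'(b)=b/H'(s)$.
As $s\to-\infty$, we have $H(s)\sim1/|s|$ and $H'(s)\sim1/s^2$.
As $s\to\infty$, $\lambda(s)$ has Gaussian decay.
These facts give
\begin{equation}
\begin{gathered}
\max\{s,c/(1+|s|)\}\le H(s)\le s_++1,\qquad \chi(b)\le b+C/b,\\
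G(b)\le C\log(2/b)\ \ (0<b\le1),\qquad G(b)\le C\bPhi(b)\ \ (b\ge1).
\end{gathered}
\label{facts}
\end{equation}
If $\chi\le T$ between the positive numbers $b$ and $b+\tau$, integration gives, for either sign of $\tau$,
\begin{equation}
G(b+\tau)-G(b)\le-G'(b)\,(e^{-T\tau}-1)/T.
\label{grow}
\end{equation}

We use the following product inequality, which is Lemma 4.1 of \citet{Mulgund:2026} and a special case of a theorem of \citet{MNT:2026}.
\emph{Let $(\xi_j)$ be a centered Gaussian vector with unit variances. Let $f_j\ge0$ be bounded log-concave functions with $Ef_j(g)>0$ and $E\{gf_j(g)\}=0$. Then $E\prod_jf_j(\xi_j)\ge\prod_jEf_j(g)$.}
The next lemma is Mulgund's tilting argument, stated for arbitrary thresholds.

\begin{lemma}
\label{lem3}
Let $W$ be a standard Gaussian vector and let $w_1,...,w_k$ be unit vectors.
For all $x_1,...,x_k\in\R$ and every vector $h$,
$$
P(\ip{W}{w_j}\le x_j\mbox{ for all }j)\ge\exp\Big\{-\|h\|^2/2-\sum_jG(x_j+\ip{h}{w_j})\Big\}.
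$$
\end{lemma}
\begin{proof}
We may assume that the exponent is finite for some $h$, and take the $h$ which maximizes it.
Write $x_j+\ip{h}{w_j}=H(s_j)$.
Stationarity gives $h=\sum_j\lambda(s_j)w_j$.
The function $f_j(z)=e^{\lambda(s_j)z}1\{z\le H(s_j)\}$ satisfies $E\{gf_j(g)\}=0$ and $Ef_j(g)=e^{-G(H(s_j))}$.
By a shift of the Gaussian mean, $E\prod_jf_j(\ip{W}{w_j})$ is $e^{\|h\|^2/2}$ times the probability in question.
The product inequality gives the result.
\end{proof}

From now on, let $\Gamma$ be a centered regular simplex.
Write $\gamma_t=au_t$, where $a=\Delta/\sqrt2>0$ and $\ip{u_i}{u_j}=1\{i=j\}-1/k$.
Let $\kappa^2=1-1/k$.
For a vector $v$ with $\|v\|=\kappa$, put $\zeta_t(v)=\ip{u_t}{v}+1/k$.
Since $\sum_tu_t=0$ and $\sum_tu_tu_t^T$ is an orthogonal projection,
\begin{equation}
\sum_t\zeta_t(v)=1,\qquad\sum_t\zeta_t(v)^2\le1.
\label{zeta}
\end{equation}

Given $v_1,...,v_k$ of norm $\kappa$, define
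$$
Y_{tj}=\ip{Z}{v_j}+g/\sqrt k+a\zeta_t(v_j).
$$
When $v_j=u_j$ for all $j$, $\max_jY_{tj}$ has the law of $M=\max(a+g_1,g_2,...,g_k)$.
Its distribution function is $P_*(x)=\Phi(x-a)\Phi(x)^{k-1}$.
Let $m=EM$ and $\rho=m-a/k$.
Among the multiples of $\Gamma$, the centroids $\mu$ maximize $V$.
Hence, $\mu_t=\rho u_t/\kappa^2$ and $\kappa^2V(\mu)=\rho^2/2$.

For a level $x\in\R$, let
$$
\lambda_1=\lambda(x-a),\quad\lambda_2=\lambda(x),\quad b_1=H(x-a),\quad b_2=H(x).
$$
We note that $b_2-b_1=a+\lambda_2-\lambda_1\in(0,a)$.
Put $K=1+G(b_1)+(k-1)G(b_2)$ and
$$
F(x;v,\tau)=\sum_{t=1}^k\min\big\{K,\ G\big(b_2+\tau-(b_2-b_1)\zeta_t(v)\big)\big\}-(K-1).
$$

\begin{lemma}
\label{lem4}
For real $\tau_1,...,\tau_k$, let $P_t=P(Y_{tj}\le x+\tau_j\mbox{ for all }j)$. Then
$$
P_*(x)-\frac1k\sum_tP_t\le\frac{P_*(x)}k\sum_jF(x;v_j,\tau_j).
$$
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem3} to $W=(Z,g)$ with
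$$
w_j=(v_j,k^{-1/2}),\qquad h=\big((\lambda_1-\lambda_2)u_t,\ k^{-1/2}\{\lambda_1+(k-1)\lambda_2\}\big).
$$
We have $\|h\|^2=\lambda_1^2+(k-1)\lambda_2^2$ and $\ip{h}{w_j}=\lambda_2+(\lambda_1-\lambda_2)\zeta_t(v_j)$.
Therefore, with $b_{tj}=b_2+\tau_j-(b_2-b_1)\zeta_t(v_j)$,
\begin{equation}
P_t\ge P_*(x)\exp\Big\{K-1-\sum_jG(b_{tj})\Big\}.
\label{Pt}
\end{equation}
We claim that $P_*(x)-P_t\le P_*(x)[\sum_j\min\{K,G(b_{tj})\}-(K-1)]$.
If every $G(b_{tj})<K$, this follows from (\ref{Pt}) and $e^{-z}\ge1-z$.
Otherwise, the bracket is at least $1$.
Averaging over $t$ gives the result.
\end{proof}

\begin{lemma}
\label{lem5}
If $b_1+\tau>0$, then
$$
F(x;v,\tau)\le G(b_1+\tau)-G(b_1)+(k-1)\{G(b_2+\tau)-G(b_2)\}.
$$
In particular, $F(x;v,0)\le0$, with equality only if $v\in\{u_1,...,u_k\}$.
\end{lemma}
\begin{proof}
Let $\psi(\zeta)=G(b_2+\tau-(b_2-b_1)\zeta)$ for $\zeta\le1$.
Its second derivative is positive and strictly increasing.
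Hence, so is the ratio $\{\psi(\zeta)-\psi(0)-\psi'(0)\zeta\}/\zeta^2$.
It follows that
$$
\psi(\zeta)\le\psi(0)+\psi'(0)\zeta+\{\psi(1)-\psi(0)-\psi'(0)\}\zeta^2,
$$
with equality only at $0$ and $1$.
By (\ref{zeta}), $\sum_t\psi(\zeta_t(v))\le\psi(1)+(k-1)\psi(0)$.
Equality forces $\zeta_t(v)=1$ for some $t$, that is, $v=u_t$.
\end{proof}

The last lemma controls the norm of a center.
Let $L=\sqrt{2\log k}$ and $y=x-m$.

\begin{lemma}
\label{lem6}
Fix $C_1$.
There is $c>0$ such that the following holds for all sufficiently large $k$ and all $0<a\le C_1L$.
Let $\|v\|=\kappa$, $r>0$, $\delta=r-\rho$ and $\tau=\tau(x)=\delta(\delta-2y)/(2r)$.
Then
$$
\int P_*(x)F(x;v,\tau(x))\,dx\le-c\min(\delta^2,1)/\rho .
$$
\end{lemma}
\begin{proof}
Write $F=F(x;v,\tau(x))$ and $D=\rho^{1/10}$.
By Lemma~\ref{lem5}, we may assume $\delta\ne0$.
All estimates below are uniform in $a$, $v$ and $r$.

\emph{Step 0: basic estimates.}
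Let $M'=\max_{j\ge2}g_j$.
It is standard that $E(M'-L)^2\to0$ and $EM'\le L$.
Hence,
$$
\max\{a,L-o(1)\}\le m\le\max(a,L)+2,\qquad \rho\asymp L,\qquad m\le2\rho .
$$
The law of $M$ is $\nu=\nu_1+\nu_2$, where $d\nu_1=P_*\lambda_1dx$ and $d\nu_2=(k-1)P_*\lambda_2dx$.

Since $M$ is a $1$-Lipschitz function of a standard Gaussian vector, we have the following facts \citep[Section 5.1]{Ledoux:2001}.
The variance of $M$ is at most $1$.
The function $\Psi(s)=\log\int e^{sy}d\nu$ satisfies $\Psi(s)\le s^2/2$ and $\{\Psi(s)/s\}'\le1/2$.
In particular, $P_*(x)\le e^{-y^2/2}$ for $y\le0$.

By (\ref{zeta}), fewer than $\rho^4$ indices have $\zeta_t(v)>\rho^{-2}$.
Since $b_2\ge x$ and $b_2-b_1\le2\rho$,
\begin{equation}
F\le\rho^4K+k\min\{K,G(x+\tau-2/\rho)\}.
\label{crude}
\end{equation}
Also, $K\le1-\log P_*$, so that $P_*K\le CP_*^{2/3}$.
For $x\le L-1$, we have $P_*\le\exp(-e^{L/2})$.
Therefore,
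\begin{equation}
P_*K\le Ce^{-y^2/3}\ \ (y\le0),\qquad kP_*K\le Ce^{-y^2/4}\ \ (x\le L-1).
\label{low}
\end{equation}

Fix a large absolute constant $B$, to be specified in Step 1.
When $a\ge L-B$, let $\mathcal J=[a+B+1,a+B+2]$.
On $\mathcal J$ we have $\Phi(x)^{k-1}\ge1/2$.
Thus $\nu_1$ has density at least $c$ there, and $|y|\le C$ and $1\le b_1\le C$.

\emph{Step 1: $|\delta|\le D$, central levels.}
Put $A=-r\tau=\delta y-\delta^2/2$, so that $\int e^Ad\nu\le1$.
On $I=\{|y|\le\rho^{1/4}\}$, we have $|\tau|\le C\rho^{-13/20}$ and $b_1\ge c\rho^{-1/4}$.
Hence, Lemma~\ref{lem5} applies.
By (\ref{facts}), inequality (\ref{grow}) holds at both $b_1$ and $b_2$ with $T=r(1+\epsilon)$, where $\epsilon=C\rho^{-3/4}$.
Since $\epsilon|A|=o(1)$ on $I$,
$$
\frac{r(e^{-T\tau}-1)}{T}=\frac{e^{(1+\epsilon)A}-1}{1+\epsilon}\le e^A-1+C\epsilon A^2(1+e^A).
$$
Moreover, $\epsilon A^2\le C\delta^2\rho^{-1/4}\le C\rho^{-1/20}\min(\delta^2,1)$.

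When $a\ge L-B$, we have $b_1\le C\rho^{1/4}$ on $I$.
Then we may instead use $T=r/2$ at $b_1$, which gives $2(e^{A/2}-1)=e^A-1-(e^{A/2}-1)^2$.
Altogether,
\begin{equation}
r\int_IP_*F\,dx\le\int_I(e^A-1)\,d\nu-S+o(1)\min(\delta^2,1),
\label{central}
\end{equation}
where $S=\int_{\mathcal J}(e^{A/2}-1)^2d\nu_1$ if $a\ge L-B$, and $S=0$ otherwise.

We claim that
\begin{equation}
\int(e^A-1)\,d\nu-S\le-c\min(\delta^2,1).
\label{slack}
\end{equation}
If $a\ge L-B$, then $|A|\ge|\delta|/4$ on at least half of $\mathcal J$, so that $S\ge c\min(\delta^2,1)$.

If $a<L-B$, then $\mathrm{var}(M)\le E(M'-L)^2+E(g-B)_+^2$, which is small for large $B$ and $k$.
The Cauchy--Schwarz inequality and the sub-Gaussian tails of $\nu$ allow us to fix $B$ so that $\int y^2e^{|y|}d\nu\le1/2$.
Then $\Psi(\delta)\le\delta^2/4$ for $|\delta|\le1$.
From $\{\Psi(s)/s\}'\le1/2$, we obtain $\Psi(\delta)\le\delta^2/2-|\delta|/4$ for $|\delta|\ge1$.
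Since $\int e^Ad\nu=e^{\Psi(\delta)-\delta^2/2}$, (\ref{slack}) follows.

\emph{Step 2: $|\delta|\le D$, outer levels.}
Off $I$, we have $|\tau|\le2|\delta||y|/\rho$ and $b_1\ge\max\{y,c/(1+|y|)\}$.

Suppose first that $|\tau|\le b_1/2$.
Lemma~\ref{lem5} and (\ref{grow}) with $T=C(\rho+|y|)$ give
$$
P_*F\,dx\le(-\tau+T\tau^2e^{T|\tau|})\,d\nu .
$$
Here, $T|\tau|\le y^2/8$.
Hence, the second term integrates to at most $\delta^2e^{-c\sqrt\rho}$.

Suppose next that $|\tau|>b_1/2$.
Then $y<0$ and $y^2\ge\max(\sqrt\rho,c\rho/|\delta|)$.
For $x>L-1$, we have $|\tau|\le4D$, and (\ref{facts}) gives
$$
kG(x+\tau-2/\rho)\le Ck\bPhi(x)e^{x(|\tau|+2/\rho)}\le C(-\log P_*)e^{4D|y|}.
$$
Together with (\ref{crude}) and (\ref{low}), this yields $P_*F\le C\rho^4e^{-y^2/4}$ at all these levels.
The integrals of this bound and of $|\tau|\,d\nu$ over these levels are at most $C\rho^4e^{-c\sqrt\rho-c\rho/|\delta|}\le\delta^2e^{-c\sqrt\rho}$.

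Since $-r\tau=A\le e^A-1$, we have shown that
$$
r\int_{I^c}P_*F\,dx\le\int_{I^c}(e^A-1)\,d\nu+o(1)\min(\delta^2,1).
$$
With (\ref{central}) and (\ref{slack}), this proves the lemma for $|\delta|\le D$.

\emph{Step 3: $|\delta|>D$.}
When $|y|\le D/2$, we have $\tau\ge0$, so that $F\le0$ by Lemma~\ref{lem5}.
When $|y|\le D/4$, we have $\tau\ge\delta^2/(4r)\ge\tau_0:=D^2/(5\rho)$.
We use Lemma~\ref{lem5}, the monotonicity of $G$, and (\ref{grow}) with $\tau_0$.
On $\{|y|\le2\}$, which has $\nu$-measure at least $3/4$, we may take $T=2\rho$.
On $\mathcal J$, we may take $T=C$ at $b_1$.
Thus
\begin{equation}
\int_{|y|\le D/2}P_*F\,dx\le
\begin{cases}-c/\rho&\mbox{in all cases},\\-cD^2/\rho&\mbox{when }a\ge L-B.\end{cases}
\label{gain}
\end{equation}
It remains to bound the two tails.
Put $\tilde x=x-a/k=\rho+y$ and $z=\rho^2/2+\rho y=(\tilde x^2-y^2)/2$.
Then
\begin{equation}
\tilde x+\tau=z/r+r/2,\qquad\mbox{so that}\quad\tilde x+\tau\ge\sqrt{2z}\ \mbox{ when }z\ge0.
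\label{env}
\end{equation}

For $y>D/2$, let $y'=\sqrt{2z}-\rho$, so that $y'\ge c\sqrt y$.
By (\ref{env}), $b_1+\tau\ge y'$ and $b_2+\tau\ge m+y'\ge L+y'/2$.
Lemma~\ref{lem5} and (\ref{facts}) give $F\le Ce^{-y'^2/8}$.
Hence, this tail contributes at most $e^{-cD}$.

For $y<-D/2$, we use (\ref{crude}).
By (\ref{low}), its first term contributes at most $e^{-cD^2}$, and so does its second term on $x\le L-1$.
If $a<L+D/4$, there are no other levels, and (\ref{gain}) proves the lemma.

Let $a\ge L+D/4$ and $L-1<x<m-D/2$.
Gaussian concentration gives $m-a=E(M'-a-g_1)_+\le1/\rho$.
Hence, $\Phi(x-a)\le Ce^{-y^2/2}/|y|$.
Let $N=(k-1)\bPhi(x)$.
Then $\Phi(x)^{k-1}\le e^{-N}$ and $k\le CN\tilde xe^{\tilde x^2/2}$, so that
$$
kP_*\le CNe^{-N}e^{z}\,\tilde x/|y| .
$$
If $z\ge2$, then (\ref{env}) gives $G(x+\tau-2/\rho)\le Ce^{-z}/\sqrt z$, and $\tilde x\le|y|+\sqrt{2z}\le C|y|\sqrt z$.
If $z<2$, then $\tilde x\le|y|+2$, and $K\le C(\log\rho+N)$ by (\ref{facts}).
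In both cases,
$$
kP_*\min\{K,G(x+\tau-2/\rho)\}\le C(\log\rho)N(1+N)e^{-N}.
$$
Since $-dN/dx\ge xN\ge(L-1)N$, the integral of this bound is at most $C(\log\rho)/\rho$.
This is $o(D^2/\rho)$, so that the second case of (\ref{gain}) completes the proof.
\end{proof}

\subsection{Proofs of the theorems and proposition}
\subsubsection{Proof of Theorem~\ref{thm1}}
Write $\gamma_t=a\bar\gamma_t$ with $\|\bar\gamma_t\|=1$.
After scaling, a large noise level corresponds to a small $a$.
We have $\mu_t=r(a)\bar\gamma_t$, where $r(a)=E\max_j\ip{X}{\bar\gamma_j}$.
The cells do not depend on $a$, and each has probability $1/k$.
Let $\ell_{ij}=\|\bar\gamma_i-\bar\gamma_j\|$ and
$$
S_p(a)=\sum_{i<j}\ell_{ij}^p\int_{F_{ij}}f\,dS .
$$

Take a unit vector $e$ orthogonal to $\Gamma$.
For $l=1,...,k$, consider the direction $\eta_j=(1\{j=l\}-1/k)e$.
Every face is invariant under translation along $e$, and $\ip{X}{e}$ is a standard normal variable independent of the remaining coordinates.
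Hence, the sum of (\ref{hess}) over these $k$ directions is
\begin{equation}
2S_{-1}(a)/r(a)-(k-1)/k .
\label{trace}
\end{equation}
This is continuous in $a$, so that it suffices to prove that it is positive at $a=0$.

At $a=0$, the divergence theorem on each cell gives $r(0)=S_1$.
By the Cauchy--Schwarz inequality, $S_{-1}/S_1\ge S_0^2/S_1^2$.
Let $S_0^*$ and $S_1^*$ be the corresponding quantities for the regular simplex with $k$ unit vertices.
Then $(S_1^*/S_0^*)^2=2k/(k-1)$.
We may append coordinates so that $d\ge k-1$, since this does not change any $S_p$.

We use two known theorems.
Among partitions of $\R^d$, $d\ge k-1$, into $k$ cells of equal Gaussian measure, the Voronoi partition of the centered regular simplex has the least Gaussian perimeter \citep{Milman:2022}.
Hence, $S_0\ge S_0^*$.
Among $k$ unit vectors, the regular simplex uniquely maximizes $E\max_j\ip{Z}{\bar\gamma_j}$ \citep[Corollary 2.7]{Mulgund:2026}.
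Hence, $S_1<S_1^*$.
Therefore, $2S_{-1}/S_1>(k-1)/k$.

For small $a$, (\ref{trace}) is thus positive.
Some direction has a positive second derivative, so that $\mu$ is not a local maximizer. \qed

\subsubsection{Proof of Theorem~\ref{thm2}}
By Lemmas~\ref{lem1} and \ref{lem2}, $V$ has a unique maximizer $\theta$ up to relabeling, and we may take it in $\mathcal U$.
Each element of $\mathcal G$, combined with the permutation that it induces on $\Gamma$, preserves $V$ and $\mathcal U$.
Hence, it fixes $\theta$.
By Conditions 1 and 2, $\theta_t=\beta\gamma_t$ for a common $\beta$.
We have $\beta>0$, because $\|\theta_t-\gamma_t\|\le\Delta/8\le\|\gamma_t\|/4$.
Thus $\theta$ has the same cells as $\Gamma$, and the centroid condition gives $\theta=\mu$. \qed

\subsubsection{Proof of Theorem~\ref{thm3}}
Write $\theta_j=rv_j/\kappa^2$ with $\|v_j\|=\kappa$ and $r\ge0$.
Then
$$
\kappa^2V(\theta)=r\Big(\frac1k\sum_tE\max_jY_{tj}-\frac ak\Big)-\frac{r^2}2 .
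$$
By Lemmas~\ref{lem4} and \ref{lem5} with $\tau_j=0$, we have $k^{-1}\sum_tP(\max_jY_{tj}\le x)\ge P_*(x)$ for every $x$.
Hence, $\kappa^2V(\theta)\le r\rho-r^2/2\le\rho^2/2=\kappa^2V(\mu)$.

Suppose that equality holds.
Then $r=\rho$, and the distribution functions agree.
By Lemma~\ref{lem5}, each $v_j$ is one of the $u_t$s.
Equality in $e^{-z}\ge1-z$ in the proof of Lemma~\ref{lem4} gives $\sum_jG(b_{tj})=G(b_1)+(k-1)G(b_2)$ for each $t$.
Since $G(b_1)>G(b_2)$, each $u_t$ occurs exactly once. \qed

\subsubsection{Proof of Theorem~\ref{thm4}}
By Theorem~\ref{thm2}, we may assume $a\le C_1L$ for an absolute constant $C_1$.
Write $\theta_j=r_jv_j/\kappa^2$ with $\|v_j\|=\kappa$, and suppose first that all $r_j>0$.
Adding the terms $r_jg/\sqrt k$ and using Jensen's inequality in $g$, we obtain
$$
\kappa^2V(\theta)\le\frac1k\sum_tE\max_j\{r_j(Y_{tj}-a/k)-r_j^2/2\}.
$$
On the other hand, $\kappa^2V(\mu)=E\{\rho(M-a/k)-\rho^2/2\}$.

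Let $\delta_j=r_j-\rho$ and $\tau_j(x)=\delta_j(\delta_j-2y)/(2r_j)$.
The inequality
$$
r_j(Y_{tj}-a/k)-r_j^2/2\le\rho(x-a/k)-\rho^2/2
$$
is equivalent to $Y_{tj}\le x+\tau_j(x)$.
A difference of means is the integral of the opposite difference of distribution functions.
Hence, Lemmas~\ref{lem4} and \ref{lem6} give
$$
\kappa^2\{V(\theta)-V(\mu)\}\le\frac\rho k\sum_j\int P_*(x)F(x;v_j,\tau_j(x))\,dx\le-\frac ck\sum_j\min(\delta_j^2,1).
$$
By continuity, the inequality between the two outer terms also holds when some $r_j=0$.
Thus every maximizer has $r_j=\rho$ for all $j$, and Theorem~\ref{thm3} gives the result. \qed

\subsubsection{Proof of Proposition~\ref{pro1}}
The permutations of each factor and the exchange of the factors show that $\Gamma$ satisfies Conditions 1 and 2.
Let $e_n=E\max_{j\le n}g_j$.
We use the classical expansion $e_n^2=2\log n-\log\log n+O(1)$.

For one factor, use the simplex notation with $q$ in place of $k$.
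We have $a^2=(2-\epsilon)\log q$, so that $e_{q-1}-a\ge c\sqrt{\log q}$.
By Gaussian concentration,
$$
m=e_{q-1}+E\Big(a+g_1-\max_{2\le j\le q}g_j\Big)_+\le e_q+q^{-c}.
$$
The Voronoi partition of $\Gamma$ is a product partition.
Hence,
$$
2V(\mu)=2\rho^2/\kappa^2\le4\log q-2\log\log q+O(1).
$$

Let $d=2(q-1)$.
Take $\theta_j=e_kW_j/\sqrt d$, where $W_1,...,W_k$ are independent standard Gaussian vectors in $\R^d$, independent of $X$.
We have $E\max_j\ip{X}{W_j}=e_kE\|X\|\ge e_k\sqrt{d-1}$ and $E\max_j\|W_j\|^2\le d+O(\sqrt{d\log k})$.
Therefore,
$$
2EV(\theta)\ge e_k^2\{1-O(\sqrt{\log k/d})\}=4\log q-\log\log q+O(1).
$$
For large $q$, some realization of $\theta$ has $V(\theta)>V(\mu)$. \qed

\end{document}
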